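\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{$1/f$ noise for sandpiles on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 82C20, 60B15, 60J10}
\keywords{Abelian sandpile model, $1/f$ noise, random walk on a group, power spectrum}

\begin{document}

\begin{abstract}
The Bak--Tang--Wiesenfeld sandpile is studied on a strip of fixed width $w\geq 2$ and length $L$, with sand added at random at one end and lost at the other. It is proved that the power spectrum of the total mass is of order $1/f$ over a range of frequencies which extends down to an exponentially small function of $L$. This confirms a finding of Maslov, Tang and Zhang from 1999. An asymptotic formula for the spectrum is obtained, in which $1/f$ is multiplied by a finite sum of log-periodic functions. The amount of sand which leaves the strip in $t$ steps is shown to have variance asymptotic to a constant times $\log t$. The cross section of the strip may be any finite connected graph with at least two vertices.
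\end{abstract}

\maketitle

\section{Introduction}
Bak, Tang and Wiesenfeld \cite{BTW87} introduced the sandpile model in order to explain $1/f$ noise, that is, fluctuations which carry comparable power in each of a great many octaves of frequency. The model is defined on a finite connected graph with a distinguished vertex, the sink. Every other vertex $z$ holds $\eta(z)\geq 0$ grains. A vertex with $\eta(z)\geq \deg(z)$ topples by sending a grain along each of its edges, and grains which reach the sink disappear. A step of the dynamics consists of adding one grain and toppling until no further toppling is possible. See \cite{D06}, \cite{H08} for surveys.

It was soon found that the model in its original geometry does not produce $1/f$ noise \cite{JCF89}, \cite{KK90}. Maslov, Tang and Zhang \cite{MTZ99} later reported that it does so on a narrow strip which is driven locally, the signal being the total amount of sand. They considered both the original undirected toppling rule and a directed variant, and traced the effect to a memory which is exponentially long in the length of the strip. For the directed variant of width 2, Yadav, Ramaswamy and Dhar \cite{YRD12} derived the $1/f$ law from an exact formula for the mass in terms of the ternary digits of a random walk. No comparable formula is available for the undirected model, and the law appears not to have been proved there for any width.

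This article proves the $1/f$ law for the undirected model on strips of every fixed width $w \geq 2$, and determines the spectrum asymptotically. For width 2 the amplitude is calculated, and the range of frequencies is shown to be best possible.

\subsection{Precise statement of results}
\subsubsection{Strip graphs}
Let $H$ be a connected graph on $w\geq 2$ vertices, with multiple edges permitted but no loops. The strip of length $L$ is the Cartesian product of $H$ with a path, on the vertex set $V_L=H\times\{1,\dots,L\}$, together with one edge from each vertex of $H\times\{L\}$ to the sink. The set $H\times\{x\}$ is called column $x$. Taking $H$ to be a path or a cycle gives a strip of the square lattice with closed or periodic sides.

Let $\alpha_1<\dots<\alpha_r$ be the distinct positive eigenvalues of the Laplacian of $H$. Define the \emph{decay rates} $\lambda_j>1$ by
\begin{equation}
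\lambda_j+\lambda_j^{-1}=2+\alpha_j,
\end{equation}
and write $\lambda=\lambda_1$ for the least of them.

\subsubsection{The power spectrum}
Let $\eta_0$ be a uniformly random recurrent sandpile on the strip. Obtain $\eta_{t+1}$ from $\eta_t$ by adding a grain at an independent uniform vertex of column 1 and toppling. This process is stationary. Its total mass is
\[
M_t=M(\eta_t),\qquad M(\eta)=\sum_{z\in V_L}\eta(z).
\]
The spectral measure $\varpi_L$ of the mass is the even measure on the circle such that
\begin{equation}
\Cov(M_0,M_t)=\int_{-\pi}^{\pi}e^{it\theta}\,d\varpi_L(\theta).
\end{equation}
It is checked in Section \ref{eigen_section} that, apart from possible atoms at the non-zero multiples of $2\pi/w$, it has the form $S_L(\theta)\frac{d\theta}{2\pi}$ with $S_L$ continuous. The function $S_L$ is the \emph{power spectrum}, and $f=\theta/2\pi$ is the frequency.

\subsubsection{Statement of results}
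All constants in what follows depend only on $H$.

\begin{theorem}\label{main_theorem}
There are constants $c,\theta_0>0$ and continuous functions $\Phi_1,\dots,\Phi_r\geq 0$ on $(0,\infty)$, independent of $L$, with the following properties. Each satisfies $\Phi_j(\lambda_j^2\theta)=\Phi_j(\theta)$, the sum $\Phi=\sum_j\Phi_j$ is bounded above and below by positive constants, and for all $L$ and all $\lambda^{-2L}\leq\theta\leq\theta_0$,
\begin{equation}\label{main_formula}
S_L(\theta)=\frac{1}{\theta}\left(\Phi(\theta)+O\left(\theta^c+\left(\theta\lambda^{2L}\right)^{-c}\right)\right).
\end{equation}
In particular, there is a constant $C$ such that
\[
\frac{1}{C\theta}\leq S_L(\theta)\leq\frac{C}{\theta},\qquad C\lambda^{-2L}\leq\theta\leq\frac1C.
\]
\end{theorem}

The next theorem relates the amplitude of the noise to the static variance of the mass. It also shows that the outflow from the strip is very regular. Let $N_t=t+M_0-M_t$ be the number of grains lost to the sink in the first $t$ steps.

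\begin{theorem}\label{amplitude_theorem}
The limit $\sigma^2=\lim_{L\to\infty}\Var(M_0)/L$ exists and is positive. Define $\sigma_j^2\geq0$ by requiring that the mean of $\Phi_j$ over a period, with respect to $d\theta/\theta$, is $\frac{\pi\sigma_j^2}{2\log\lambda_j}$. Then $\sigma^2=\sum_j\sigma_j^2$, and uniformly for $1\leq t\leq\lambda^{2L}$,
\begin{equation}\label{outflow_formula}
\Var(N_t)=\left(\sum_{j=1}^r\frac{\sigma_j^2}{\log\lambda_j}\right)\log t+O(1).
\end{equation}
\end{theorem}

\begin{cor}\label{ladder_corollary}
For the ladder, in which $H$ is a single edge, $\lambda=2+\sqrt3$ and the mean of $\Phi$ is
\[
\frac{\pi}{6\sqrt3\,\log(2+\sqrt3)}=0.2295\ldots.
\]
There is a constant $C$ such that $0.20\leq\theta S_L(\theta)\leq 0.26$ for $C\lambda^{-2L}\leq\theta\leq 1/C$. The $1/f$ law does not extend to lower frequencies, since for large $L$, $S_L(\theta)=O(\lambda^{2L})$ for $0<\theta\leq\lambda^{-2L}$.
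\end{cor}

\subsection{Discussion of method}
The dynamics are a random walk on the sandpile group. Its characters are given by functions $\xi$ which are harmonic modulo 1 \cite{DRSV95}, \cite{JLP19}. As in the work of Hough, Jerison and Levine \cite{HJL19} and of Hough and Son \cite{HS21}, a character is described by the integer vector $\Delta\xi$, and its eigenvalue is estimated from the decay of the Green's function. On a strip, the transverse part of the Green's function decays exponentially. A character located near column $x$ therefore relaxes in time about $\lambda_j^{2x}$ for some $j$.

This supplies the time scales. To obtain the spectrum it is necessary also to know how the variance of the mass is divided among the characters, and this is the main difficulty, since the heights are not given by a formula in the group element. Proposition \ref{coding_prop} shows that, outside a set of exponentially small probability, the heights in column $x$ are determined by approximate values of finitely many characters located at $x$. The proof uses a maximum principle for the difference of two recurrent states, together with the fact that this difference is unchanged when an integer linear function is added to its potential.

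It follows that the mass of a column is well approximated by a trigonometric polynomial on a fixed torus. Translation along the strip acts on the torus by a hyperbolic automorphism. Each orbit of characters under this automorphism contributes a series of Lorentzian peaks of equal weight, whose widths are in geometric progression, and such a series is of order $1/\theta$. A Diophantine estimate shows that only the columns near $r$ specific positions contribute at a given frequency.

\subsection{Historical review}
The group structure and the description of recurrent states are due to Dhar \cite{D90}. The explanation of $1/f$ noise on a strip by relaxation times growing exponentially with the distance from the source is that of \cite{MTZ99}, and the closest analytic result is the solution of the directed ladder in \cite{YRD12}. J\'arai and Lyons \cite{JL07} studied the stationary measures of undirected strips. Mixing under uniform driving is treated in \cite{JLP19}, \cite{HJL19} and \cite{HS21}.

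Schmidt and Verbitskiy \cite{SV09} mapped recurrent sandpiles on $\zed^d$ to an algebraic dynamical system by means of the Green's function. Proposition \ref{coding_prop} gives a quantitative inverse to the analogous map on a strip. The expression of a limiting variance through sums of Fourier coefficients along orbits goes back to Kac \cite{K46} and Leonov \cite{L60}. Lemma \ref{diophantine_lemma} is of the kind used by Katznelson \cite{K71} for toral automorphisms.

\section{Notation and conventions}
Put $e(y)=e^{2\pi iy}$. The notations $A\ll B$ and $A=O(B)$ both mean $|A|\leq CB$ with $C$ depending only on $H$, and $A\asymp B$ means that $A\ll B$ and $B\ll A$. The positive constants $c$ and $C$ may change from line to line.

Euclidean length is written $|\cdot|$. Let $\Delta_H$ be the positive semi-definite Laplacian of $H$, acting on $\bR^w$. Let $\Pi_j$ be the orthogonal projection onto its $\alpha_j$ eigenspace, so that $\Pi=\sum_j\Pi_j$ projects onto the vectors of sum 0. Note that
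\begin{equation}\label{integer_gap}
|\Pi n|\geq 2^{-1/2}\qquad\text{if $n\in\zed^w$ is not a constant vector.}
\end{equation}

Given a function $\phi$ on $V_L$, its restriction to column $x$ is $\phi_x\in\bR^w$. From now on a subscript on a sandpile also indicates a column. Define
\[
(D\phi)_x=(2+\Delta_H)\phi_x-\phi_{x-1}-\phi_{x+1}.
\]
The reduced Laplacian $\Delta$ of the strip is the operator $D$ with the boundary conventions
\begin{equation}\label{boundary_convention}
\phi_0=\phi_1,\qquad\phi_{L+1}=0.
\end{equation}
It is symmetric and invertible, and commutes with the projections $\Pi_j$, applied column by column.

Let $\sL$ be the lattice of pairs $k=(k',k'')$ of vectors in $\zed^w$, each of sum 0. It is the dual group of the torus
\[
\bT=(\Pi\bR^w/\Pi\zed^w)^2,
\]
which is given the quotient Euclidean distance. Finally, set
\[
h(y)=\frac{2y}{1+y^2},\qquad y\geq0.
\]

\subsection{Results from classical analysis}
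Two standard facts are used.

\begin{lemma}\label{fejer_lemma}
Let $g$ be a real function on a subset of $\bT$, bounded by $A$ and with Lipschitz constant $A'$. For $R\geq2$ there is a trigonometric polynomial $F$ on $\bT$, with frequencies $|k|\ll R$, such that $|F|\leq A$ and $|F-g|\ll A'R^{-1}\log R$ on the subset.
\end{lemma}
\begin{proof}
Extend $g$ to $\bT$ with the same bound and Lipschitz constant, and convolve with a product of Fej\'er kernels of order $\lceil R\rceil$.
\end{proof}

\begin{lemma}[Liouville's inequality]\label{liouville_lemma}
A non-zero algebraic integer of degree at most $m$, all of whose conjugates have size at most $A\geq1$, has size at least $A^{1-m}$.
\end{lemma}
\begin{proof}
The product of the conjugates is a non-zero integer.
\end{proof}

\section{The Green's function of a strip}

\begin{lemma}\label{green_lemma}
Let $\nu$ be a function on $V_L$ and let $\xi=\Delta^{-1}\nu$. Then
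\begin{equation}\label{green_decay}
|\Pi\xi_y|\ll\sum_x\lambda^{-|x-y|}|\nu_x|,
\end{equation}
and for each $j$,
\begin{equation}\label{green_first}
\Pi_j\xi_1=\sum_x\left(\frac{\lambda_j^{1-x}}{\lambda_j-1}+O\left(\lambda^{x-2L}\right)\right)\Pi_j\nu_x.
\end{equation}
\end{lemma}
\begin{proof}
On the range of $\Pi_j$, the operator $D$ is a scalar second order recurrence with solutions $\lambda_j^{\pm x}$. Taking the solutions which satisfy the two conditions in (\ref{boundary_convention}) and dividing by their Wronskian, the inverse of $\Delta$ has the symmetric kernel
\[
G_j(x,y)=\frac{\left(\lambda_j^x+\lambda_j^{1-x}\right)\left(\lambda_j^{L+1-y}-\lambda_j^{y-L-1}\right)}{\left(\lambda_j-\lambda_j^{-1}\right)\left(\lambda_j^{L+1}+\lambda_j^{-L}\right)},\qquad x\leq y.
\]
Both estimates follow, since $\lambda_j\geq\lambda$.
\end{proof}

For $k=(k',k'')\in\sL$ and $1\leq x\leq L$, let $\nu^{x,k}$ equal $k'$ in column $x$, $k''$ in column $x+1$, and 0 elsewhere. The second entry is omitted if $x=L$. Put $\xi^{x,k}=\Delta^{-1}\nu^{x,k}$. Each column of $\xi^{x,k}$ has sum 0, and Lemma \ref{green_lemma} gives
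\begin{equation}\label{local_decay}
\left|\xi^{x,k}_y\right|\ll|k|\lambda^{-|x-y|}
\end{equation}
and
\begin{equation}\label{local_first}
\xi^{x,k}_1=\sum_{j=1}^r\lambda_j^{-x}p_j(k)+O\left(|k|\lambda^{x-2L}\right),\qquad p_j(k)=\frac{\Pi_j(\lambda_jk'+k'')}{\lambda_j-1}.
\end{equation}

\begin{lemma}\label{diophantine_lemma}
Let $R\geq2$ and let $k\in\sL$ satisfy $|k|\leq R$.
\begin{enumerate}
\item For each $j$, either $p_j(k)=0$ or $R^{-C}\leq|p_j(k)|\leq R^C$.
\item Let $0\leq x\leq\log R$ be an integer, and let $n\in\zed^w$ satisfy $|\Pi n|\leq R$. Then $\sum_j\lambda_j^{-x}p_j(k)-\Pi n$ is either 0 or of length at least $R^{-C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\alpha_j$ are algebraic integers, and hence so are $\lambda_j$ and $\lambda_j^{-1}$. Each $\Pi_j$ is a polynomial in $\Delta_H$ with coefficients in the number field generated by $\lambda_1,\dots,\lambda_r$. Thus, after multiplication by a positive integer depending only on $H$, every entry of the vectors in question is an algebraic integer in this field, with conjugates of size at most $R^{O(1)}$. Apply Lemma \ref{liouville_lemma}.
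\end{proof}

Define an automorphism $B$ of $\sL$ by
\begin{equation}
B(k',k'')=\left(-k'',\;k'+(2+\Delta_H)k''\right).
\end{equation}
Using $2+\alpha_j=\lambda_j+\lambda_j^{-1}$,
\begin{equation}\label{p_scaling}
p_j(Bk)=\lambda_j^{-1}p_j(k).
\end{equation}
If $p_j(k)=0$, then the linear extension of $B$ multiplies $(\Pi_jk',\Pi_jk'')$ by $\lambda_j$. If this happens for all $j$, then $B^{-m}k\to0$ as $m\to\infty$, which forces $k=0$ since $\sL$ is discrete. Hence for $k\neq0$ it is possible to define the \emph{type} $j(k)$ as the least $j$ with $p_j(k)\neq0$, and to set
\begin{equation}
\beta(k)=\frac{2\pi^2}{w}\left|p_{j(k)}(k)\right|^2.
\end{equation}
By (\ref{p_scaling}) the type is constant on each orbit of $B$. By (\ref{p_scaling}) and Lemma \ref{diophantine_lemma}, for $k\neq0$ and $R\geq 2$,
\begin{equation}\label{beta_properties}
\beta(B^xk)=\lambda_{j(k)}^{-2x}\beta(k),\qquad |\log\beta(k)|\ll\log R\quad\text{if }|k|\leq R.
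\end{equation}
The following is an immediate consequence.

\begin{lemma}\label{orbit_lemma}
Each orbit of $B$ in $\sL\setminus\{0\}$ is infinite. For $R\geq2$, its elements of length at most $R$ lie among $O(\log R)$ consecutive elements of the orbit.
\end{lemma}

\section{The sandpile group and dual group}

\subsection{Recurrent states}
A sandpile $\eta$ is \emph{stable} if $0\leq\eta(z)<\deg(z)$ for all $z\in V_L$. Given $S\subset V_L$, let $\deg_S(z)$ be the number of edges from $z$ to $S$. A non-empty set $S\subset V_L$ is \emph{forbidden} for $\eta$ if $\eta(z)<\deg_S(z)$ for all $z\in S$. The following facts are from \cite{D90}; proofs are given in \cite{H08}.
\begin{enumerate}
\item A stable sandpile is recurrent if and only if it has no forbidden set.
\item Each class in the \emph{sandpile group} $\sG=\zed^{V_L}/\Delta\zed^{V_L}$ contains exactly one recurrent sandpile.
\item Adding a grain at $z$ to a recurrent sandpile $\eta$ and toppling gives the recurrent sandpile in the class of $\eta+\one_z$.
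\end{enumerate}
Recurrent sandpiles are identified with elements of $\sG$. Probabilities, and the norm $\|\cdot\|_2$ of a function on $\sG$, refer to the uniform probability measure.

Say that $z$ is \emph{full} if $\eta(z)=\deg(z)-1$. By (1), a recurrent sandpile remains recurrent when a vertex is made full. Hence
\begin{equation}\label{full_probability}
\mathbf{Prob}\left(z\text{ is full}\mid\text{all other heights}\right)\geq\frac1{\deg(z)}.
\end{equation}

\begin{lemma}\label{variance_lower_lemma}
For $L\geq3$, $\Var(M)\gg L$.
\end{lemma}
\begin{proof}
Fix $v\in H$ and consider the vertices $z=(v,x)$ with $x\equiv2\bmod3$ and $x<L$. Call such a vertex free if the other $3w-1$ vertices of columns $x-1,x,x+1$ are full. These other vertices form a connected set, since $w\geq2$. By (\ref{full_probability}), the expected number of free vertices is $\gg L$.

A forbidden set which contains a full vertex contains all of its neighbors. A forbidden set $S$ which contains a free vertex $z$ contains at least one neighbor of $z$, and therefore contains the whole of the three columns. Then $\deg_S(z)=\deg(z)$, so $S$ remains forbidden whatever the stable height at $z$. Thus recurrence does not depend on the heights at the free vertices. Given the set of free vertices and all other heights, these heights are therefore independent and uniform. The expected conditional variance of $M$ is $\gg L$.
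\end{proof}

The function equal to $L+1-x$ on column $x$ has Laplacian
\begin{equation}\label{linear_function}
\Delta(L+1-x)=\one_{H\times\{1\}}.
\end{equation}
Hence adding one grain at every vertex of column 1, in any order, returns a recurrent sandpile to itself, and exactly $w$ grains are lost in the process. In particular,
\begin{equation}\label{one_step_bound}
|M_1-M_0|\leq w.
\end{equation}

\subsection{Eigenvalues}\label{eigen_section}
The characters of $\sG$ are the functions $\chi(\eta)=e(\langle\xi,\eta\rangle)$ with $\Delta\xi$ integer valued. The character is trivial exactly when $\xi$ is integer valued. Write $\hat g(\chi)=\E[g\overline\chi]$. Each character is an eigenfunction of the dynamics, with eigenvalue
\[
\hat\mu(\chi)=\frac1w\sum_{v\in H}e(\xi_1(v)).
\]
Therefore, for $t\geq0$,
\begin{equation}\label{covariance_formula}
\Cov(M_0,M_t)=\sum_{\chi\neq1}|\hat M(\chi)|^2\hat\mu(\chi)^t.
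\end{equation}

Pairing (\ref{linear_function}) with $\xi$ shows that the entries of $\xi_1$ have integer sum. Choose $n\in\zed^w$ to minimize the length of $\zeta=\Pi(\xi_1-n)$. Then
\[
\xi_1=n+\frac aw\one+\zeta
\]
for an integer $a$. Say that $\chi$ is \emph{centered} if $a\equiv0\bmod w$, and define its \emph{relaxation rate} to be
\[
\gamma=\gamma(\chi)=\frac{2\pi^2}{w}|\zeta|^2\ll1.
\]
If $\xi_1$ has sum 0 and $|\xi_1|<\frac14$, then (\ref{integer_gap}) shows that $\Pi n=0$, so that $\zeta=\xi_1$ and $\chi$ is centered.

Since $\zeta$ has sum 0, Taylor expansion gives
\begin{equation}\label{eigenvalue_expansion}
\hat\mu(\chi)=e(a/w)\left(1-\gamma+O\left(\gamma^{3/2}\right)\right).
\end{equation}
Also
\begin{equation}\label{eigenvalue_modulus}
1-|\hat\mu(\chi)|^2=\frac1{w^2}\sum_{v,v'\in H}\left(1-\cos2\pi\left(\xi_1(v)-\xi_1(v')\right)\right)\asymp\gamma.
\end{equation}
An eigenvalue of modulus 1 is thus a $w$th root of unity. If it equals 1, then $\xi_1$ is an integer vector, and solving for one column at a time shows that $\chi$ is trivial. Hence the eigenvalues of modulus 1 in (\ref{covariance_formula}) contribute atoms at non-zero multiples of $2\pi/w$, while the others contribute the continuous density
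\begin{equation}\label{spectrum_formula}
S_L(\theta)=\sum_{|\hat\mu(\chi)|<1}|\hat M(\chi)|^2P_\chi(\theta),\qquad P_\chi(\theta)=\frac{1-|\hat\mu(\chi)|^2}{|e^{i\theta}-\hat\mu(\chi)|^2}.
\end{equation}
Set $P_\chi=0$ when $|\hat\mu(\chi)|=1$.

\begin{lemma}\label{kernel_lemma}
There is $0<\theta_0<1/w$ such that, for $0<\theta\leq\theta_0$,
\begin{equation}\label{kernel_order}
P_\chi(\theta)\asymp\begin{cases}\gamma/(\gamma^2+\theta^2)&\text{if $\chi$ is centered,}\\ \gamma&\text{otherwise.}\end{cases}
\end{equation}
In all cases $\theta P_\chi(\theta)\ll h(\gamma/\theta)\leq1$. If $\chi$ is centered, then
\begin{equation}\label{kernel_asymptotic}
\theta P_\chi(\theta)=h(\gamma/\theta)+O\left(\theta+\gamma^{1/2}\right).
\end{equation}
\end{lemma}
\begin{proof}
If $\gamma$ exceeds a small constant, the claims follow from (\ref{eigenvalue_modulus}). Otherwise apply (\ref{eigenvalue_expansion}). When $\chi$ is not centered, the denominator of $P_\chi$ is $\asymp1$. When $\chi$ is centered, the numerator is $2\gamma+O(\gamma^{3/2})$ and
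\[
e^{i\theta}-\hat\mu(\chi)=\gamma+i\theta+O\left(\theta^2+\gamma^{3/2}\right).\qedhere
\]
\end{proof}

\subsection{Local characters}
Given a recurrent sandpile $\eta$, let $\phi=\Delta^{-1}\eta$ and define
\[
\Psi_x(\eta)=(\Pi\phi_x,\Pi\phi_{x+1})\in\bT,\qquad1\leq x\leq L.
\]
Since $\Delta$ is symmetric, the character associated to $\xi^{x,k}$ is
\[
\chi_{x,k}(\eta)=e\left(\langle k,\Psi_x(\eta)\rangle\right).
\]
The next lemma shows that, away from the ends of the strip, these characters are indexed by the \emph{labels} $B^xk$.

\begin{lemma}\label{label_lemma}
There is a constant $C_1$ such that the following holds for $R\geq2$. If $|k|,|\tilde k|\leq R$ and $C_1\log R\leq x,\tilde x\leq L-C_1\log R$, then $\chi_{x,k}=\chi_{\tilde x,\tilde k}$ if and only if $B^xk=B^{\tilde x}\tilde k$.
\end{lemma}
\begin{proof}
For $1\leq y<L$, the congruence $\phi_{y+2}\equiv(2+\Delta_H)\phi_{y+1}-\phi_y\bmod\zed^w$ gives $\chi_{y+1,k}=\chi_{y,Bk}$. Thus equal labels give equal characters.

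Conversely, suppose that the characters are equal. Then $n=\xi^{x,k}-\xi^{\tilde x,\tilde k}$ is integer valued, with columns of sum 0. By (\ref{local_decay}) it vanishes in columns 1 and $L$, if $C_1$ is large. For an integer valued $\nu$ with columns of sum 0, put
\[
\Lambda(\nu)=\sum_yB^y(\nu_y,0).
\]
Since $B(k'',0)=(0,k'')$, it follows that $\Lambda(\nu^{x,k})=B^xk$. The contribution of a column $n_y$, $1<y<L$, to $\Lambda(\Delta n)$ is
\[
B^{y-1}\left[\left(-n_y,(2+\Delta_H)n_y\right)+B(0,-n_y)\right]=0.
\]
Hence $B^xk-B^{\tilde x}\tilde k=\Lambda(\Delta n)=0$.
\end{proof}

\section{Fourier expansion of the mass}

\subsection{Recovering the heights from local characters}
Let $b$ be a large constant, fixed in the proof below. A \emph{block} of $\eta$ is a run of $b$ consecutive columns in which every vertex is full. Given an integer $\ell\geq1$, say that $\eta$ is \emph{$\ell$-good at $x$} if both of the following hold.
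\begin{itemize}
\item Either $x-\ell\leq1$, or $\eta$ has a block within columns $x-\ell,\dots,x-1$.
\item Either $x+\ell\geq L$, or $\eta$ has a block within columns $x+1,\dots,x+\ell$.
\end{itemize}
By (\ref{full_probability}), this fails with probability $O(e^{-c\ell})$. Say that $x$ is \emph{$\ell$-interior} if $x-\ell>1$ and $x+\ell<L$.

\begin{proposition}\label{coding_prop}
There are constants $b$ and $C_2$ with the following property. Let $\eta$ and $\eta'$ be recurrent sandpiles on strips of lengths $L$ and $L'$, and let $x$ and $x'$ be columns of these strips. Assume that either both columns are $\ell$-interior, or $(L,x)=(L',x')$. If $\eta$ is $\ell$-good at $x$, and the distance from $\Psi_x(\eta)$ to $\Psi_{x'}(\eta')$ is at most $e^{-C_2\ell}$, then $\eta_x=\eta'_{x'}$.
\end{proposition}

\begin{proof}
Renumber the columns of the second strip so that $x'=x$. Let $y_-=x-\ell$ if $x-\ell>1$, and $y_-=0$ otherwise. Let $y_+=x+\ell$ if $x+\ell<L$, and $y_+=L+1$ otherwise. Let $\phi$ and $\phi'$ be the potentials $\Delta^{-1}\eta$ and $\Delta^{-1}\eta'$ on the respective strips, and put $\psi=\phi-\phi'$ on columns $y_-,\dots,y_+$, using (\ref{boundary_convention}). In the columns strictly between $y_-$ and $y_+$, the two strips have the same degrees and $D\psi=\eta-\eta'$.

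\emph{Step 1: an integer potential.} By hypothesis, in columns $x$ and $x+1$ it is possible to write $\psi_y=u_y+\rho_y$ with $u_y\in\zed^w$ and $|\Pi\rho_y|\leq e^{-C_2\ell}$. Extend $u$ and $\rho$ to columns $y_-,\dots,y_+$ by solving
\begin{equation}\label{integer_potential}
Du=\eta-\eta',\qquad D\rho=0,
\end{equation}
one column at a time. Then $u$ is integer valued and $\psi=u+\rho$. The size of $\Pi\rho$ grows by at most a constant factor at each step, so $|\Pi\rho_y|<\frac1{10}$ throughout, if $C_2$ is large. By (\ref{green_decay}), $\Pi\psi_y$ is bounded. Hence
\[
|\Pi u_y|\leq C_3,\qquad y_-\leq y\leq y_+,
\]
where $C_3$ does not depend on $b$. Neither this bound nor $Du$ is changed on subtracting from $u$ an integer multiple of the column index $y$.

Call a column \emph{flat} if $u$ is constant on it. By (\ref{boundary_convention}) and (\ref{integer_gap}), if $y_+=L+1$ then column $L+1$ is flat, and if $y_-=0$ then $u_0-u_1$ is a constant vector.

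\emph{Step 2: a block of $\eta$ within columns $y_-,\dots,y_+$ contains two consecutive flat columns.} Let the block consist of columns $s,\dots,s'$. For any integer $a$, the maximum of $u-ay$ over the block is attained in column $s$ or column $s'$. Otherwise, let $S$ be the set on which it is attained. Since $u$ is integer valued, each $z\in S$ has $Du(z)\geq\deg(z)-\deg_S(z)$, and therefore
\begin{equation}\label{forbidden_inequality}
\eta'(z)=\eta(z)-Du(z)\leq\deg_S(z)-1.
\end{equation}
This would make $S$ forbidden for $\eta'$.

Let $g(y)\in\frac1w\zed$ be the mean of the entries of $u_{y+1}-u_y$. For $s<y<s'$, column $y$ of $\eta$ is full, so $(Du)_y\geq0$. The mean of $(Du)_y$ is $g(y-1)-g(y)$. Thus $g$ is non-increasing on the block, and falls by at least $1/w$ at each column in which $Du\neq0$.

Fix an integer $b_1>C_3$, and take $b>2b_1+1$. Suppose that $g(s+b_1)-g(s'-b_1)\geq3$. Then there is an integer $a$ with
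\[
g(s'-b_1)+1\leq a\leq g(s+b_1)-1.
\]
The column means of $u-ay$ rise by at least $b_1$ over the first $b_1$ steps of the block, and fall by at least $b_1$ over the last $b_1$ steps. Each entry is within $C_3$ of its column mean, so the maximum is attained in neither end column. This is a contradiction.

It follows that fewer than $3w$ of the columns $s+b_1<y\leq s'-b_1$ have $(Du)_y\neq0$. Given any constant $b_2$, if $b$ is large enough there are therefore $b_2$ consecutive columns in which $Du=0$. On these columns $\Pi_ju_y$ is a combination of $\lambda_j^y$ and $\lambda_j^{-y}$ which is bounded by $C_3$, so it is $O(\lambda^{-b_2/2})$ in two middle columns. For $b_2$ large, these two columns are flat by (\ref{integer_gap}). This fixes $b$.

\emph{Step 3: $u$ is linear near $x$.} Since $\eta$ is $\ell$-good, Steps 1 and 2 provide columns $y_-\leq s<x<s'\leq y_+$ such that, after subtracting an integer multiple of $y$ from $u$,
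\begin{itemize}
\item column $s'$ is flat,
\item $u_s=u_{s+1}$, and either $s=0$ or these two columns are flat.
\end{itemize}
Let $S$ be the set on which $u$ attains its maximum over columns $s+1,\dots,s'$, and suppose that $S$ does not meet column $s'$. If $s=0$, or if $S$ does not meet column $s+1$, then (\ref{forbidden_inequality}) holds on $S$. In the remaining case $S$ contains all of column $s+1$. Enlarge it by adding every column of the second strip to the left of column $s+1$. Then (\ref{forbidden_inequality}) holds at the original vertices, since $u_s=u_{s+1}$. At an added vertex, $\deg_S(z)=\deg(z)>\eta'(z)$. In each case $\eta'$ has a forbidden set, which is impossible.

Hence the maximum is attained in column $s'$. The same argument, applied to $-u$ with $\eta$ and $\eta'$ interchanged, shows that the minimum is attained there as well. As this column is flat, $u$ is constant on columns $s,\dots,s'$. By (\ref{integer_potential}), $\eta_x=\eta'_x$.
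\end{proof}

Let $m_x(\eta)$ be the mass in column $x$, so that $M=\sum_xm_x$.

\begin{lemma}\label{approximation_lemma}
There is a constant $C_4$ such that, for all $L$, $x$ and $\ell\geq1$, there is a trigonometric polynomial $F$ on $\bT$ with frequencies $|k|\leq e^{C_4\ell}$ which satisfies
\[
|F|\ll1,\qquad\|m_x-F\circ\Psi_x\|_2\ll e^{-c\ell}.
\]
A single polynomial $F=F_\ell$ may be used for all $L$ and all $\ell$-interior $x$.
\end{lemma}
\begin{proof}
By Proposition \ref{coding_prop}, the rule $\Psi_x(\eta)\mapsto m_x(\eta)$, for $\eta$ which is $\ell$-good at $x$, defines a bounded function on a subset of $\bT$ with Lipschitz constant $O(e^{C_2\ell})$. This remains true when all $L$ and all $\ell$-interior $x$ are taken together. Apply Lemma \ref{fejer_lemma} with $R=e^{(C_2+2)\ell}$. The error is $O(e^{-\ell})$ for good $\eta$, and is bounded on the remaining set, which has probability $O(e^{-c\ell})$.
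\end{proof}

\subsection{Orbit sums}
In what follows $\sO$ ranges over the orbits of $B$ in $\sL\setminus\{0\}$. Write $\hat F_\ell(k)$ for the Fourier coefficients of $F_\ell$, and set
\[
A_\ell(\sO)=\sum_{k\in\sO}\hat F_\ell(k).
\]
Let $J$ be a set of $\ell$-interior columns contained in $[C_1C_4\ell,L-C_1C_4\ell]$, and put
\begin{equation}\label{g_definition}
g_J=\sum_{x\in J}F_\ell\circ\Psi_x=\sum_{x\in J}\sum_k\hat F_\ell(k)\chi_{x,k}.
\end{equation}
By Lemma \ref{label_lemma}, the distinct characters in this sum correspond to the distinct labels $\kappa=B^xk$, the trivial character having label 0. The coefficient of the character with label $\kappa$ is
\begin{equation}\label{coefficient_formula}
a_J(\kappa)=\sum_{x\in J}\hat F_\ell(B^{-x}\kappa).
\end{equation}

\begin{proposition}\label{orbit_prop}
There is a square summable function $A$ on the set of orbits such that
\begin{equation}\label{orbit_convergence}
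\sum_{\sO}|A(\sO)-A_\ell(\sO)|^2\ll e^{-c\ell}.
\end{equation}
Moreover,
\[
\lim_{L\to\infty}\frac{\Var(M)}L=\sum_{\sO}|A(\sO)|^2>0.
\]
\end{proposition}
\begin{proof}
Given $\ell$, take $L$ very large and $x$ in the middle of the strip. By Lemma \ref{label_lemma}, the characters $\chi_{x,k}$ with $|k|\leq e^{C_4(\ell+1)}$ are distinct. Parseval's identity and Lemma \ref{approximation_lemma} give
\[
\sum_k\left|\hat F_{\ell+1}(k)-\hat F_\ell(k)\right|^2=\left\|(F_{\ell+1}-F_\ell)\circ\Psi_x\right\|_2^2\ll e^{-c\ell}.
\]
By Lemma \ref{orbit_lemma}, each orbit contains $O(\ell)$ of these $k$. Cauchy--Schwarz now gives $\sum_{\sO}|A_{\ell+1}(\sO)-A_\ell(\sO)|^2\ll\ell e^{-c\ell}$, which implies (\ref{orbit_convergence}).

For the second claim, let $\ell=\lceil K\log L\rceil$ with $K$ a large constant. Let $J$ be the interval of columns which remains after removing $K'\ell$ columns at each end, with $K'$ a large integer constant. Then $\|M-g_J\|_2\ll\ell$. On a given orbit $\sO$, the support of $\hat F_\ell$ lies among $O(\ell)$ consecutive elements. Thus the sum (\ref{coefficient_formula}) equals $A_\ell(\sO)$ for $L+O(\ell)$ labels $\kappa\in\sO$, and vanishes for all but $O(\ell)$ of the others. Both $|a_J(\kappa)|^2$ and $|A_\ell(\sO)|^2$ are $\ll\ell\sum_{k\in\sO}|\hat F_\ell(k)|^2$. Since $F_\ell$ is bounded,
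\[
\Var(g_J)=\sum_{\kappa\neq0}|a_J(\kappa)|^2=L\sum_{\sO}|A_\ell(\sO)|^2+O(\ell^2).
\]
This identifies the limit, which is positive by Lemma \ref{variance_lower_lemma}.
\end{proof}

The functions in Theorem \ref{main_theorem} can now be defined:
\begin{equation}\label{phi_definition}
\Phi_j(\theta)=\sum_{\sO\text{ of type }j}|A(\sO)|^2\sum_{\kappa\in\sO}h\left(\frac{\beta(\kappa)}\theta\right).
\end{equation}
On an orbit of type $j$, the values $\beta(\kappa)$ form a two-sided geometric progression with ratio $\lambda_j^2$. The inner sum is therefore continuous, invariant under $\theta\mapsto\lambda_j^2\theta$, and bounded above and below by positive constants. By Proposition \ref{orbit_prop}, each $\Phi_j$ is continuous, and $\Phi=\sum_j\Phi_j\asymp1$.

\section{Spectral estimates}
Fix $\lambda^{-2L}\leq\theta\leq\theta_0$. Define a seminorm on functions on $\sG$ by
\[
\|g\|_\theta^2=\sum_\chi\theta P_\chi(\theta)|\hat g(\chi)|^2.
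\]
By (\ref{spectrum_formula}) and Lemma \ref{kernel_lemma},
\begin{equation}\label{seminorm_facts}
\theta S_L(\theta)=\|M\|_\theta^2,\qquad\|g\|_\theta\ll\|g\|_2.
\end{equation}
Define positions $0<x_r<\dots<x_1\leq L$ by $\lambda_j^{-2x_j}=\theta$, and let
\[
d(x)=\min_j|x-x_j|.
\]

\subsection{Localization}
The following lemma shows that the noise at frequency $\theta$ is produced by the columns near $x_1,\dots,x_r$.

\begin{lemma}\label{localization_lemma}
For $1\leq x\leq L$, $\|m_x\|_\theta\ll e^{-cd(x)}$.
\end{lemma}
\begin{proof}
Write $d=d(x)$, which may be assumed large. Let $\ell=\lfloor\epsilon_0d\rfloor$, where the constant $\epsilon_0>0$ is small enough that each of the factors $e^{O(\ell)}$ below lies between $\lambda^{-d/2}$ and $\lambda^{d/2}$. It suffices to show that each $\chi=\chi_{x,k}$ with $|k|\leq e^{C_4\ell}$ satisfies
\begin{equation}\label{off_resonance}
\gamma(\chi)\ll\theta\lambda^{-d}\qquad\text{or}\qquad\gamma(\chi)\gg\theta\lambda^d.
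\end{equation}
Indeed, Lemma \ref{kernel_lemma} then gives $\theta P_\chi(\theta)\ll\lambda^{-d}$ for these characters. With $F$ as in Lemma \ref{approximation_lemma},
\[
\|m_x\|_\theta\ll\|m_x-F\circ\Psi_x\|_2+\lambda^{-d/2}\|F\circ\Psi_x\|_2\ll e^{-cd}.
\]

Let $\xi=\xi^{x,k}$, and recall that $\gamma\asymp|\zeta|^2$, where $\zeta=\xi_1-\Pi n$ and $n$ is chosen to minimize $|\zeta|$. If $x\geq x_1$, then $d=x-x_1$, and (\ref{local_decay}) gives
\[
|\zeta|\leq|\xi_1|\ll|k|\lambda^{-x}\leq\theta^{1/2}\lambda^{-d/2}.
\]
This is the first alternative in (\ref{off_resonance}).

Now let $x<x_1$. Then $d\leq x_1-x\leq L-x$ and $\lambda^{-L}\leq\theta^{1/2}$, so (\ref{local_first}) gives
\[
\zeta=Y+O\left(\theta^{1/2}\lambda^{-d/2}\right),\qquad Y=\sum_j\lambda_j^{-x}p_j(k)-\Pi n.
\]
It remains to show that $|Y|\ll\theta^{1/2}\lambda^{-d/2}$ or $|Y|\geq\theta^{1/2}\lambda^{d/2}$.

Suppose first that $\Pi n=0$. The terms of $Y$ are mutually orthogonal. By Lemma \ref{diophantine_lemma}(1), the $j$th term is either 0 or of length $\theta^{1/2}\lambda_j^{x_j-x}e^{O(\ell)}$. Since $|x_j-x|\geq d$, each term has length at most $\theta^{1/2}\lambda^{-d/2}$ or at least $\theta^{1/2}\lambda^{d/2}$, and the claim follows.

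Suppose instead that $\Pi n\neq0$. Then $|\xi_1|\geq\frac14$, so that $x\ll\ell$ by (\ref{local_decay}). Also $|\Pi n|\leq2|\xi_1|\ll|k|$. By Lemma \ref{diophantine_lemma}(2) with $R=e^{O(\ell)}$, either $Y=0$ or $|Y|\geq\lambda^{-d/2}$. The latter bound is at least $\theta^{1/2}\lambda^{d/2}$, because $\theta^{1/2}=\lambda^{-x_1}\leq\lambda^{-d}$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Only (\ref{main_formula}) remains to be proved. Summing Lemma \ref{localization_lemma} over $x$ gives $\|M\|_\theta\ll1$. Hence it may be assumed that
\[
\epsilon=\max\left(\theta,\left(\theta\lambda^{2L}\right)^{-1}\right)
\]
is smaller than any fixed constant. Each $x_j$ is at distance $\gg\log(1/\epsilon)$ from 0 and from $L$.

Let $K$ be a large constant, let $K'$ be a constant which is large in terms of $K$, and set
\[
\ell=\left\lfloor\frac{\log(1/\epsilon)}{K'}\right\rfloor,\qquad J=\{x\in\zed:d(x)\leq K\ell\}.
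\]
For $x\in J$, both $x$ and $L-x$ exceed any required constant multiple of $\ell$, by the choice of $K'$. Let $g_J$ be as in (\ref{g_definition}), so that $\|g_J\|_2\ll\ell$. Apply Lemma \ref{localization_lemma} to the columns outside $J$, and Lemma \ref{approximation_lemma} to those in $J$. This gives $\|M-g_J\|_\theta\ll e^{-c\ell}$, and so
\begin{equation}\label{reduction_to_g}
\theta S_L(\theta)=\|g_J\|_\theta^2+O(e^{-c\ell}).
\end{equation}

Consider $\chi=\chi_{x,k}$ with $x\in J$ and $0<|k|\leq e^{C_4\ell}$, and let $\kappa=B^xk$ be its label. By (\ref{local_decay}), $|\xi_1^{x,k}|\ll e^{-\ell}$, so $\chi$ is centered and $\gamma=\frac{2\pi^2}w|\xi_1^{x,k}|^2$. In (\ref{local_first}), the terms with $j<j(k)$ vanish. By Lemma \ref{diophantine_lemma}(1), each term with $j>j(k)$ is at most $(\lambda_{j(k)}/\lambda_j)^xe^{O(\ell)}\leq e^{-\ell}$ times the term with $j=j(k)$ in length. The error in (\ref{local_first}) is $\ll|k|\lambda^{x-L}\theta^{1/2}\ll e^{-\ell}\theta^{1/2}$. Therefore
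\[
\gamma^{1/2}=\beta(\kappa)^{1/2}\left(1+O(e^{-\ell})\right)+O\left(e^{-\ell}\theta^{1/2}\right).
\]
The function $y\mapsto h(y^2)$ has derivative $O(1/(1+y))$. Since $\theta$ and $\gamma^{1/2}$ are $O(e^{-\ell})$, it follows from (\ref{kernel_asymptotic}) that $\theta P_\chi(\theta)=h(\beta(\kappa)/\theta)+O(e^{-\ell})$. Thus
\begin{equation}\label{label_sum}
\|g_J\|_\theta^2=\sum_{\kappa\neq0}|a_J(\kappa)|^2h\left(\frac{\beta(\kappa)}\theta\right)+O\left(\ell^2e^{-\ell}\right).
\end{equation}

Call $\kappa\neq 0$ \emph{resonant} if $e^{-\ell}\leq\beta(\kappa)/\theta\leq e^\ell$. The labels which are not resonant contribute $O(\ell^2e^{-\ell})$ to (\ref{label_sum}). Let $\kappa$ be resonant, lying in an orbit $\sO$ of type $j$. If $x\in\zed$ and $\hat F_\ell(B^{-x}\kappa)\neq0$, then (\ref{beta_properties}) gives $\beta(\kappa)=\lambda_j^{-2x}e^{O(\ell)}$, and hence $|x-x_j|\ll\ell$. The implied constant does not depend on $K$, so $x\in J$ if $K$ is large. By (\ref{coefficient_formula}), $a_J(\kappa)=A_\ell(\sO)$. Consequently
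\[
\|g_J\|_\theta^2=\sum_{\sO}|A_\ell(\sO)|^2\sum_{\substack{\kappa\in\sO\\ \text{resonant}}}h\left(\frac{\beta(\kappa)}\theta\right)+O\left(\ell^2e^{-\ell}\right).
\]
Extending the inner sum to all of $\sO$ changes it by $O(e^{-\ell})$, by comparison with a geometric series. Replacing $A_\ell$ by $A$ changes the total by $O(e^{-c\ell})$, by (\ref{orbit_convergence}). In view of (\ref{phi_definition}) and (\ref{reduction_to_g}),
\[
\theta S_L(\theta)=\Phi(\theta)+O(e^{-c\ell}).
\]
The error is bounded by a positive power of $\epsilon$, as required.
\end{proof}

\subsection{The amplitude and the outflow}

\begin{proof}[Proof of Theorem \ref{amplitude_theorem}]
Since $\int_0^\infty h(y)\frac{dy}y=\pi$, the inner sum in (\ref{phi_definition}) has mean $\frac\pi{2\log\lambda_j}$. Hence
\[
\sigma_j^2=\sum_{\sO\text{ of type }j}|A(\sO)|^2,
\]
and the claims about $\sigma^2$ follow from Proposition \ref{orbit_prop}.

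For (\ref{outflow_formula}), it may be assumed by (\ref{one_step_bound}) that $t>1/\theta_0$. Write
\[
\Var(N_t)=2\int_{-\pi}^\pi(1-\cos t\theta)\,d\varpi_L(\theta).
\]
The case $t=1$ of this identity, together with (\ref{one_step_bound}), shows that $\varpi_L$ gives mass $O(1)$ to $\{|\theta|\geq\theta_0\}$. Thus
\[
\Var(N_t)=\frac2\pi\int_0^{\theta_0}(1-\cos t\theta)S_L(\theta)\,d\theta+O(1).
\]
For $\theta\leq1/t$, (\ref{kernel_order}) and Theorem \ref{main_theorem} give $\theta^2S_L(\theta)\ll t^{-2}S_L(1/t)\ll1/t$, so this range contributes $O(1)$.

On $[1/t,\theta_0]$, insert (\ref{main_formula}). The error term has bounded integral against $d\theta/\theta$. Since $|yh'(y)|\leq h(y)$, the function $\Phi(\theta)/\theta$ has derivative $O(\theta^{-2})$, so integration by parts bounds the term containing $\cos t\theta$ by $O(1)$. What remains is
\[
\frac2\pi\int_{1/t}^{\theta_0}\Phi(\theta)\frac{d\theta}\theta=\sum_j\frac{\sigma_j^2}{\log\lambda_j}\log t+O(1).\qedhere
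\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{ladder_corollary}]
Here $r=1$ and $\alpha_1=2$, so $\lambda=2+\sqrt3$. To calculate $\sigma^2$, call $\deg(z)-1-\eta(z)$ the deficit at $z$. Burn the sink, and then repeatedly burn any vertex whose number of edges to burnt vertices exceeds its deficit. A stable sandpile has no forbidden set exactly when every vertex burns.

Read the columns from right to left. When a column $x\geq2$ of a recurrent sandpile has been read, there are two possible states. In state 1 both of its vertices have burnt. In state 2 one has burnt, and the other is waiting for its left neighbor. From state 1, deficits $(0,0)$, $(0,1)$, $(1,0)$ in the next column lead to state 1, and $(0,2)$, $(2,0)$ lead to state 2. From state 2, the vertex next to the burnt one must have deficit 0, and deficit 0 or 1 at the other vertex leads to state 1 or 2, respectively. Column 1 must lead to state 1. Weighting each unit of deficit by $y$, the generating function of the recurrent sandpiles is
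\[
\begin{pmatrix}1&0\end{pmatrix}\begin{pmatrix}1+2y&2y^2\\1&y\end{pmatrix}^{L-1}\begin{pmatrix}1+2y\\1\end{pmatrix}.
\]
Near $y=1$ the matrix has a simple dominant eigenvalue $\tau(y)$, which satisfies $\tau^2-(1+3y)\tau+y=0$ and $\tau(1)=\lambda$. It follows that $|\sG|\asymp\lambda^L$ and that
\[
\sigma^2=\frac{d^2}{ds^2}\log\tau(e^s)\Big|_{s=0}=\frac1{3\sqrt3}.
\]
Theorem \ref{amplitude_theorem} now gives the mean of $\Phi$.

Since $h(e^s)=1/\cosh s$, Poisson summation shows that the inner sum in (\ref{phi_definition}) differs from its mean by a proportion at most
\[
2\sum_{m\geq1}\frac1{\cosh\left(\frac{\pi^2m}{2\log\lambda}\right)}<0.1.
\]
Hence $0.206<\Phi<0.253$, and the numerical bounds follow from Theorem \ref{main_theorem}.

Finally, the function $\xi$ defining any character takes values in $|\sG|^{-1}\zed$, so either $\gamma=0$ or $\gamma\gg\lambda^{-2L}$. By (\ref{kernel_order}) and Theorem \ref{main_theorem}, for large $L$ and $0<\theta\leq\lambda^{-2L}$,
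\[
S_L(\theta)\ll S_L\left(\lambda^{-2L}\right)\ll\lambda^{2L}.\qedhere
\]
\end{proof}

\end{document}
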